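\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introbound}{Theorem \ref{thm:bound}}
\newtheorem*{intromoduli}{Corollary \ref{cor:moduli}}
\newtheorem*{introdouble}{Theorem \ref{thm:double}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathcal{H}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\Db{\mathrm{D}^{\mathrm{b}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
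\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title[Chern characters of stable sheaves on general type surfaces]{Chern characters of stable sheaves of arbitrary rank on some general type surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stable sheaves, Bogomolov inequality, Tilt stability, Steiner bundles}

\subjclass[2020]{14J60 (Primary); 14D20, 14F08, 14J29 (Secondary)}

\begin{abstract}
On every smooth surface of degree at least five in $\P^3$, we classify the Chern characters of stable sheaves of all ranks whose first Chern class is a multiple of the hyperplane class and whose slope lies in an explicit interval. The extremal sheaves are Steiner bundles, and the upper end of the interval is optimal. The main tool is a piecewise linear bound on the third Chern character of tilt-semistable objects. We also give a complete classification, in all ranks and slopes, on very general double covers of abelian surfaces. On double planes of general type we show that the Dr\'ezet--Le Potier curve is the exact bound outside an explicit set of slopes.
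\end{abstract}

\maketitle

\section{Introduction}

Which Chern characters on a polarized surface belong to semistable sheaves? The Bogomolov inequality \cite{Bog78} is a necessary condition. Dr\'ezet and Le Potier \cite{DLP85} found the full answer for $\P^2$, and it is also known for K3, abelian, and Hirzebruch surfaces with generic polarization (see \cite{Yos01, CH21}). These results rest on controlling $\Ext^2$ through Serre duality, which is no longer possible when the canonical class is positive.

For general type surfaces in $\P^3$, sharp bounds are known in rank two. They are due to Mestrano and Simpson \cite{MS11, MS18} for quintics and to Schmidt and Sung \cite{SS18} in all degrees. In arbitrary rank there are improvements of the Bogomolov inequality by Koseki \cite{Kos20} and Xu \cite{Xu25}, but no classification. We obtain one on an interval of slopes. Set
\[
\mu_d := \frac{\sqrt{(d-1)(d+5)} - (d-1)}{6}.
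\]
These numbers increase to $\tfrac12$, starting from $\mu_4 = \tfrac{\sqrt3 - 1}{2} = 0.366\ldots$ and $\mu_5 = 0.387\ldots$.

\begin{intromain}
Let $S \subset \P^3$ be a smooth complex surface of degree $d \geq 5$ with hyperplane class $H$. Let $r > 0$ and $c$ be integers with $\mu_4 < \tfrac{c}{r} < \mu_d$.
\begin{enumerate}
\item There is a slope-semistable sheaf on $S$ of rank $r$ with Chern classes $cH$ and $c_2$ if and only if
\[
c_2 \geq \frac{d\,c(c+1)}{2}.
\]
In this case there is also a slope-stable one.
\item The slope-stable sheaves with equality are exactly the cokernels of the maps
\[
\OO_S(-1)^{\oplus c} \to \OO_S^{\oplus (r + c)}
\]
defined by stable Kronecker modules. All of them are vector bundles.
\item There are slope-stable sheaves $E$ on $S$ with $\ch_2(E) > -\tfrac12 H \cdot \ch_1(E)$ and slope arbitrarily close to $\mu_d$. In particular, if $\Pic(S) = \Z \cdot H$, then (i) fails when $\mu_d$ is replaced by any larger number.
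\end{enumerate}
\end{intromain}

By twisting and dualizing, this settles every slope whose distance from $\Z$ lies between $\mu_4$ and $\mu_d$. The extremal moduli spaces do not depend on the surface.

\begin{intromoduli}
In the situation of Theorem \ref{thm:main}, assume that $r$ and $c$ are coprime and that $c_2 = \tfrac12 d\,c(c+1)$. Then the moduli space of Gieseker-semistable sheaves, with its reduced structure, is the moduli space of stable Kronecker modules of type $(c, r+c)$. It is a smooth projective variety of dimension $2c^2 + 2rc - r^2 + 1$.
\end{intromoduli}

For the other slopes we do not obtain a classification on $S$, but we do obtain an inequality.

\begin{introbound}
Let $S \subset \P^3$ be a smooth complex surface of degree $d \geq 5$. If $E$ is a slope-semistable sheaf on $S$ of rank $r$ and slope $\mu \in [0, \tfrac12]$, then
\[
\frac{\ch_2(E)}{dr} \leq -\frac{\mu}{2} + \max\left\{0, \frac{6\mu^2 + (d-1)(2\mu - 1)}{3(d - 1 + 2\mu)}\right\}.
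\]
\end{introbound}

For $r = 2$ and $\mu = \tfrac12$ this is the bound $\Delta(E) \geq 3d^2 - 4d$ of \cite{SS18}. For $\mu > 0$ it improves on the bound $\tfrac{\mu^2}{3} - \tfrac{\mu}{12}$ of \cite{Kos20}. On quintic surfaces it improves on \cite{Xu25} for $\mu > \tfrac{3}{23}$, while Xu's bound is stronger for smaller positive slopes.

For double covers a simpler argument reaches many more slopes. In the next statement $\delta_{\P^2}$ is the Dr\'ezet--Le Potier function, and $I_\varepsilon$ is the interval around the slope $\varepsilon$ of an exceptional bundle of rank $r_\varepsilon$. Both are recalled in Section \ref{sec:double}.

\begin{introdouble}
Let $Y$ be $\P^2$ or an abelian surface with $\NS(Y) = \Z \cdot H$. Let $\pi \colon X \to Y$ be a double cover branched along a smooth curve of class $2mH$, where $m \geq 1$. Consider sheaves on $X$ of rank $r > 0$ with numerical Chern classes $c\,\pi^*H$ and $c_2$.
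\begin{enumerate}
\item Let $Y$ be abelian and $(m, H^2) \neq (1,2)$. A slope-semistable such sheaf exists if and only if
\[
c_2 \geq 2 \left\lceil \frac{(r-1)c^2H^2}{2r} \right\rceil.
\]
\item Let $Y = \P^2$ and $m \geq 5$. Assume that $\tfrac{c}{r} \in I_\varepsilon$ and that $y = |\tfrac{c}{r} - \varepsilon|$ satisfies $y(m + 2 - 2y) \geq 2/r_\varepsilon^2$. A slope-semistable such sheaf exists if and only if
\[
c_2 \geq 2 \left\lceil \frac{(r-1)c^2}{2r} + r\,\delta_{\P^2}\!\left(\frac{c}{r}\right) \right\rceil.
\]
\end{enumerate}
\end{introdouble}

In both cases $K_X$ is ample. If $Y$ is abelian, $m \geq 3$, and the branch curve is very general, then $\NS(X) = \Z \cdot \pi^*H$, and (i) accounts for every Chern character on $X$. As far as we know, this is the first complete classification on a surface of general type. The surfaces in (ii) are simply connected, and the hypothesis on $y$ removes at most the proportion $\tfrac{6}{m+2}$ of each interval $I_\varepsilon$.

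\subsection{Ideas behind the proofs}

Following \cite{SS18}, we regard a sheaf $E$ on $S$ as a torsion sheaf on $\P^3$, so that its second Chern character turns into a third Chern character. The usual way to bound the latter is the generalized Bogomolov inequality of \cite{BMT14, Mac14}. It compares a tilt-semistable object with a secant of the twisted cubic $t \mapsto e^{tH}$, and it is not sharp for our purposes.

We replace the twisted cubic by a polygon. Its edges lie on the lines through the Chern characters of two consecutive line bundles, and it has one jump, at slope $\tfrac12$. Proposition \ref{prop:chord} compares tilt-semistable objects with secants of this polygon. The jump produces an error term, which vanishes for $E$ exactly when $\mu(E) \leq \mu_d$.

The optimality of $\mu_d$ comes from a separate construction on $S$. Starting with $\OO_S(1)$, we alternately take universal extensions by $\OO_S(-1)[1]$ and $\OO_S$. The Chern characters obey a linear recursion, and its dominant eigenvector has slope $\mu_d$.

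\subsection{Relation to earlier work}

Several of our tools are borrowed. Moving a counterexample of minimal discriminant towards small walls goes back to \cite{Mac14, BMS16}, and the way we end such arguments with vanishing against line bundles follows Li \cite{Li19a, Li19b}. The bound on the first wall of a torsion sheaf adapts arguments from \cite{FL21, Li19b, Kos20}. Lemma \ref{lem:p3} is close to what Koseki \cite{Kos20} obtains by restricting to a quadric. Universal extensions by rigid objects are a standard device on K3 surfaces (see \cite{Bay18}). The slope stability of general Steiner bundles on $\P^n$ was determined in \cite{CHS22}.

Theorems \ref{thm:main} and \ref{thm:double} also compute, on the stated sets of slopes, the Le Potier function of Fu, Li, and Zhao \cite{FLZ22}. In Picard rank one this function describes the boundary of the space of geometric stability conditions.

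\subsection{Outline of the article}

Section \ref{sec:prelim} collects the facts we need about tilt stability and Kronecker modules. The inequalities on $\P^3$ are proved in Section \ref{sec:bounds}. We apply them to sheaves on surfaces in Section \ref{sec:walls}, which gives Theorem \ref{thm:bound}. Section \ref{sec:main} contains the constructions needed for Theorem \ref{thm:main} and Corollary \ref{cor:moduli}. Section \ref{sec:double} treats double covers and does not use tilt stability.

\subsection*{Notation}

\begin{center}
\begin{tabular}{ r l }
$X$, $H$ & a smooth complex projective variety of dimension $n$ and an ample divisor \\
$\Db(X)$ & the bounded derived category of coherent sheaves on $X$ \\
$\HH^i(E)$, $H^i(E)$ & cohomology sheaves and hypercohomology of $E \in \Db(X)$ \\
$\mu(E)$ & $(H^{n-1} \cdot \ch_1(E))/(H^n \cdot \ch_0(E))$ \\
$\Pi(E)$ & the point $\bigl(\mu(E),\, (H^{n-2} \cdot \ch_2(E))/(H^n \cdot \ch_0(E))\bigr) \in \R^2$ \\
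$\Delta(E)$ & $(H^{n-1} \cdot \ch_1(E))^2 - 2(H^n \cdot \ch_0(E))(H^{n-2} \cdot \ch_2(E))$ \\
$i \colon S \hookrightarrow \P^3$ & a smooth surface of degree $d \geq 5$ \\
$\lambda(E)$ & $\ch_2(E) + \tfrac12 H \cdot \ch_1(E)$ for $E \in \Db(S)$
\end{tabular}
\end{center}

\section{Background on stability}
\label{sec:prelim}

In this section $X$ is either $\P^3$ or a surface. Slope-semistable sheaves are always torsion-free. They satisfy $\Delta \geq 0$ by the Bogomolov inequality and the Hodge index theorem. The \emph{slopes} of a coherent sheaf are the slopes of the Harder--Narasimhan factors of its torsion-free quotient. On $\P^3$ we regard Chern characters as vectors in $\R^4$.

\subsection{Tilt stability}

For $\beta \in \R$, let $\Coh^\beta(X) \subset \Db(X)$ be the category of complexes $G$ with cohomology in degrees $-1$ and $0$ such that $\HH^{-1}(G)$ is torsion-free with all slopes at most $\beta$, and all slopes of $\HH^0(G)$ exceed $\beta$. It is the heart of a bounded t-structure. We use the coordinates of \cite{Li19b}. For $(\beta, w)$ in
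\[
\Omega := \left\{ (\beta, w) \in \R^2 : w > \tfrac{\beta^2}{2} \right\}
\]
we set
\[
\nu_{\beta, w} := \frac{H^{n-2} \cdot \ch_2 - w H^n \cdot \ch_0}{H^{n-1} \cdot \ch_1 - \beta H^n \cdot \ch_0},
\]
with value $+\infty$ if the denominator vanishes. If $\ch_0(G) \neq 0$, then $\nu_{\beta,w}(G)$ is the slope of the line through $(\beta, w)$ and $\Pi(G)$. An object $G \in \Coh^\beta(X)$ is \emph{(semi)stable at $(\beta, w)$} if $\nu_{\beta,w}(A) < (\leq)\ \nu_{\beta,w}(G/A)$ for all proper non-zero subobjects $A$.

The following properties are established in \cite{Bri08, AB13, BMT14} and \cite[Lemma 2.7, Section 3, Appendix B]{BMS16}. See also \cite[Section 2]{Li19b}.

\begin{thm}
\label{thm:tilt}
\begin{enumerate}
\item Harder--Narasimhan filtrations exist, and semistable objects satisfy $\Delta \geq 0$. On a surface, $\nu_{\beta,w}$ defines a Bridgeland stability condition.
\item Let $G$ be (semi)stable at $(\beta, w)$ with finite tilt-slope, and let $\ell$ be the line through $(\beta, w)$ of slope $\nu_{\beta,w}(G)$. Then $G$ is (semi)stable at every point of $\ell \cap \Omega$. We say that $G$ is \emph{(semi)stable along $\ell$}.
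\item On the part of $\Omega$ where the denominator of $\nu_{\beta,w}(G)$ is positive, stability of $G$ is an open condition and semistability is a closed condition.
\item If $G$ is strictly semistable along $\ell$, then it has a Jordan--H\"older filtration whose factors are stable along $\ell$. For each factor the pair $(\Delta, |\ch_0|)$ is lexicographically smaller than for $G$.
\item The objects $\OO_X(jH)$ for $\beta < j$ and $\OO_X(jH)[1]$ for $\beta > j$ are stable.
\item A slope-stable sheaf $F$ is stable at $(\beta, w)$ for $\beta < \mu(F)$ and $w \gg 0$. An object of positive rank that is semistable for all $w \gg 0$ is a slope-semistable sheaf.
\end{enumerate}
\end{thm}

We identify a non-vertical line with the affine function of $\beta$ whose graph it is.

\subsection{Kronecker modules}

A \emph{Kronecker module of type $(a,b)$} is a complex
\[
R = \left(\OO(-1)^{\oplus a} \to \OO^{\oplus b}\right)
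\]
on $\P^3$, placed in degrees $-1$ and $0$. These complexes form the heart of a bounded t-structure on $\langle \OO(-1), \OO \rangle \subset \Db(\P^3)$, and they all lie in $\Coh^{-1/2}(\P^3)$. We call $R$ \emph{stable} if every proper non-zero subcomplex of type $(a', b')$ satisfies $a'b < ab'$. If $b > a$, then $\mu(R) = \tfrac{a}{b-a}$.

\begin{thm}[{\cite{Dre87}}]
\label{thm:kronecker}
If $a^2 + b^2 < 4ab$, then the stable Kronecker modules of type $(a,b)$ have a non-empty, smooth, irreducible moduli space of dimension $4ab - a^2 - b^2 + 1$. It is projective if $a$ and $b$ are coprime.
\end{thm}

\section{Chern character bounds in projective space}
\label{sec:bounds}

Let $v_j := \ch(\OO(j))$, and let $p := (0,0,0,1)$ be the class of a point. The line through $\Pi(\OO(j))$ and $\Pi(\OO(j+1))$ is
\[
L_j(\beta) := \left(j + \tfrac12\right)\beta - \tfrac{j(j+1)}{2}.
\]
We use the linear forms $\lambda_j := \ch_2 - (j + \tfrac12)\ch_1 + \tfrac{j(j+1)}{2}\ch_0$ and $\chi_n(G) := \chi(G(-n))$ on $\R^4$. They satisfy $\chi_n(p) = 1$ and
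\begin{equation}
\label{eq:forms}
\lambda_j(v_n) = \frac{(n-j)(n-j-1)}{2}, \qquad \chi_{j+2}(v_n) = \frac{n-j+1}{3}\,\lambda_j(v_n), \qquad \chi_{j+2} - \chi_{j+3} = \lambda_j.
\end{equation}
Finally, let $\sigma_0 := (-\tfrac12, \tfrac14)$, which is a point of $L_{-1} \cap \Omega$.

\subsection{The second Chern character}

\begin{lem}
\label{lem:vanishing}
Let $G$ be semistable along a line $\ell$ that contains a point of $\Omega$ with $n - 4 < \beta < n$. If $\Pi(\OO(n))$ and $\Pi(\OO(n-4))$ lie strictly above $\ell$, then $H^q(G(-n)) = 0$ for $q \neq 1$. In particular, $\chi_n(G) \leq 0$.
\end{lem}

\begin{proof}
At the given point, the objects $\OO(n)$, $G$, and $\OO(n-4)[1]$ lie in the heart and are semistable, with strictly decreasing tilt-slopes. Hence $\Hom(\OO(n), G[q]) = 0$ for $q \leq 0$. Its Serre dual $\Hom(G, \OO(n-4)[3-q])$ vanishes for $q \geq 2$.
\end{proof}

\begin{lem}
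\label{lem:p3}
If $F$ is a slope-semistable sheaf on $\P^3$ with $j - \tfrac12 \leq \mu(F) \leq j + \tfrac32$, then $\lambda_j(F) \leq 0$.
\end{lem}

\begin{proof}
After twisting, $j = -1$. Let $U$ be the convex open set of points strictly above all $L_j$ with $j$ odd. Over $[-\tfrac32, \tfrac12]$ its boundary is $L_{-1}$. If the lemma fails for $F$, then it fails for a slope-stable factor of $F$. Thus, there is an object $G$ of positive rank with $\Pi(G) \in U$ that is semistable at a point of $U \cap \Omega$ with $\beta < \mu(G)$. Choose it with $(\Delta(G), \ch_0(G))$ minimal.

Suppose that $G$ is strictly semistable at such a point $\sigma = (\beta, w)$. The number $\ch_0/(\ch_1 - \beta\ch_0)$ for $G$ is a weighted average of the same numbers for its Jordan--H\"older factors. Therefore, some factor $G'$ has positive rank and $\Pi(G')$ on the segment from $\sigma$ to $\Pi(G)$. This segment lies in $U$, which contradicts minimality. By Theorem \ref{thm:tilt} (iii), $G$ is stable at all points of $U \cap \Omega$ with $\beta < \mu(G)$. In particular, it is a slope-semistable sheaf.

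Replace $G$ by the double dual of a slope-stable factor with maximal $\ch_2/\ch_0$. This keeps $\Pi(G)$ in $U$ and increases neither $\Delta$ nor the rank. We may therefore assume that $G$ is reflexive and slope-stable. Since $\Pi(G) \notin \Omega$, a twist by an even integer gives $0 < \mu(G) < 1$. The operation $G \mapsto G^\vee(1)$ exchanges $\lambda_j$ and $\lambda_{-j}$, so $G^\vee(1)$ is another minimal example with slope in $(0,1)$.

Since $\sigma_0$ lies in the closure of $U$, the sheaf $G$ is semistable along the line through $\sigma_0$ and $\Pi(G)$. This line is strictly below $L_{-1}$ to the left of $\sigma_0$, and strictly below the parabola $w = \beta^2/2$ to the right of $\Pi(G)$. Thus, Lemma \ref{lem:vanishing} applies with $n = 1$ and $n = 3$, and the same is true for $G^\vee(1)$. We get $\chi_1(G) \leq 0$ and $\chi(G^\vee(-2)) \leq 0$. As $G$ is reflexive, Serre duality gives
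\[
\chi_2(G) = -\chi(G^\vee(-2)) + \operatorname{length} \mathcal{E}xt^1(G, \OO) \geq 0.
\]
Hence $\lambda_{-1}(G) = \chi_1(G) - \chi_2(G) \leq 0$, contrary to $\Pi(G) \in U$.
\end{proof}

Fix $d \geq 5$ and consider the convex function
\[
\varphi := \max\{L_{-1}, L_1, L_2, \ldots, L_{d-1}\}.
\]
Note that $L_0$ is omitted. The interval $[0, d + \tfrac12]$ is the union of the \emph{edges}
\[
J_{-1} = [0, \tfrac12], \quad J_1 = [\tfrac12, 2], \quad J_j = [j, j+1] \ \ (2 \leq j \leq d-2), \quad J_{d-1} = [d-1, d + \tfrac12],
\]
and $\varphi = L_j$ on $J_j$. By Lemma \ref{lem:p3}, a slope-semistable sheaf $F$ with slope in $[0, d + \tfrac12]$ has $\Pi(F)$ on or below the graph of $\varphi$.

\begin{lem}
\label{lem:slopes}
Let $\ell$ be a line of slope $\nu$ through $(\beta, w) \in \Omega$, and let $I \subset [0, d + \tfrac12]$ be an interval containing $\beta$ on which $\ell > \varphi$. Let $G \in \Coh^\beta(\P^3)$.
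\begin{enumerate}
\item If all Harder--Narasimhan factors of $G$ have $\nu_{\beta,w} \geq \nu$, then all slopes of $\HH^0(G)$ lie to the right of $I$.
\item If they all have $\nu_{\beta,w} \leq \nu$, then all slopes of $\HH^{-1}(G)$ lie to the left of $I$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), we may assume that $\HH^0(G)$ has positive rank. Let $F$ be its Harder--Narasimhan factor of smallest slope. It is a quotient of $G$ in $\Coh^\beta(\P^3)$, so $\mu(F) > \beta$ and $\nu_{\beta,w}(F) \geq \nu$. In (ii), we may assume $\HH^{-1}(G) \neq 0$. Let $F$ be its factor of largest slope. Then $F[1]$ is a subobject of $G$, so $\nu_{\beta,w}(F[1]) \leq \nu$ and $\mu(F) < \beta$. In both cases $\Pi(F)$ lies on or above $\ell$, and hence $\mu(F) \notin I$.
\end{proof}

\subsection{The third Chern character}

Let $\ell_{s,t}$ be the line through $(s, \varphi(s))$ and $(t, \varphi(t))$. We call it a \emph{chord} if $0 \leq s < t \leq d + \tfrac12$, if $t > 1$, and if no edge contains both $s$ and $t$. A chord lies strictly above $\varphi$ on $(s,t)$ and strictly below $\varphi$ outside $[s,t]$. It contains a point of $\Omega$ with $s < \beta < t$, because $\varphi(\beta) \geq \beta^2/2$ on $[1,d]$. Moreover, $\varphi(n) \leq n^2/2$ for all integers $n$. If $G$ is semistable along the chord $\ell_{s,t}$, then Lemma \ref{lem:vanishing} therefore gives
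\begin{equation}
\label{eq:chi}
\chi_n(G) \leq 0 \quad \text{whenever} \quad n - 4 < s < t < n.
\end{equation}

We lift the graph of $\varphi$ to $\R^4$ by setting
\[
\gamma(t) := (j + 1 - t)v_j + (t - j)v_{j+1} \quad \text{for } t \in J_j,
\]
where $j = 1$ is used at $t = \tfrac12$. The curve $\gamma$ is continuous except at $\tfrac12$, where its limit from the left is $\gamma(\tfrac12) + \tfrac12 p$. If $G$ is semistable along the chord $\ell_{s,t}$, then there are unique real numbers $x$, $y$, $k$ with
\begin{equation}
\label{eq:xyk}
\ch(G) = y\,\gamma(t) - x\,\gamma(s) + k\,p.
\end{equation}
The function $D(\beta) := \ch_1(G) - \beta\ch_0(G)$ has $D(s) = y(t-s)$ and $D(t) = x(t-s)$. By Lemma \ref{lem:slopes} we have $G \in \Coh^\beta(\P^3)$ for all $\beta \in (s,t)$. Hence $x, y \geq 0$, and $D$ is positive on $(s,t)$.

For $j \in \{-1, 1, \ldots, d-2\}$, define $\theta_j(t) := 1$ for $t \leq j + 2$ and
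\[
\theta_j(t) := \frac{\chi_{j+2}(\gamma(t))}{\lambda_j(\gamma(t))} \quad \text{for } t \geq j + 2.
\]
Then $\chi_{j+2}(\gamma(t)) = \theta_j(t)\lambda_j(\gamma(t))$ for all $t \geq \max\{j, 1\}$. For $t \geq j+2$, the function $\theta_j$ is fractional linear on each edge, with positive denominator. By \eqref{eq:forms} its value at an integer $n$ is $\tfrac{n-j+1}{3}$. Hence $\theta_j$ is non-decreasing and at least $1$, and $\theta_{-1}$ is strictly increasing for $t \geq 1$. For $0 \leq s < \tfrac12$ we have $\chi_3(\gamma(s)) = s$ and $\lambda_1(\gamma(s)) = 1 - 2s$, and we set
\[
\eta(s) := \frac{s}{1 - 2s}.
\]

In terms of \eqref{eq:xyk}, the \emph{excess} of $G$ is
\[
N_{s,t}(G) :=
\begin{cases}
k & \text{if } s \geq \tfrac12, \\
k - \max\{0, \eta(s) - \theta_1(t)\} \cdot \min\{x(1-2s),\, y\,\lambda_1(\gamma(t))\} & \text{if } s < \tfrac12.
\end{cases}
\]
It is a subadditive function of $\ch(G)$. The rest of this section proves the following bound.

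\begin{prop}
\label{prop:chord}
If $G$ is semistable along a chord $\ell_{s,t}$, then $N_{s,t}(G) \leq 0$.
\end{prop}

We need two formulas for the excess. Assume first that $s \in J_j$ with $j \geq 1$ and $s < j+1$, or that $j = -1$, $s < \tfrac12$, and $\eta(s) \leq \theta_1(t)$. Both $\chi_{j+2}$ and $\lambda_j$ vanish on $\gamma(s)$. Applying them to \eqref{eq:xyk} gives
\begin{equation}
\label{eq:N1}
N_{s,t}(G) = k = \chi_{j+2}(G) - \theta_j(t)\lambda_j(G), \qquad \lambda_j(G) \geq 0.
\end{equation}
Assume next that $s < \tfrac12$ and $\eta(s) \geq \theta_1(t)$. Then
\begin{align*}
\chi_3(G) - \theta_1(t)\lambda_1(G) &= k - (\eta(s) - \theta_1(t))\, x(1-2s), \\
\chi_3(G) - \eta(s)\lambda_1(G) &= k - (\eta(s) - \theta_1(t))\, y\,\lambda_1(\gamma(t)).
\end{align*}
The excess is the larger of these two numbers, that is,
\begin{equation}
\label{eq:N2}
N_{s,t}(G) =
\begin{cases}
\chi_3(G) - \theta_1(t)\lambda_1(G) & \text{if } \lambda_1(G) \geq 0, \\
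\chi_3(G) - \eta(s)\lambda_1(G) & \text{if } \lambda_1(G) \leq 0.
\end{cases}
\end{equation}

Now we lower the chord through the numerical walls of $G$. For $u \geq 0$ set $\ell_u := \ell_{s,t} - uD$. There is a maximal interval $[0, u_0)$ of values $u$ for which $\ell_u > \varphi$ somewhere on $(s,t)$. It is bounded because $(\ell_{s,t} - \varphi)/D$ is bounded on $(s,t)$. For $u < u_0$ we have $\ell_u = \ell_{s_u, t_u}$, where $s_u$ is continuous and non-decreasing, and $t_u$ is continuous and non-increasing. The line $\ell_{u_0}$ agrees with $\varphi$ on $\bigcap_u [s_u, t_u]$, so this intersection lies in one edge.

As long as $t_u > 1$, the line $\ell_u$ is a chord, and $\ch(G)$ has an expression \eqref{eq:xyk} for it with $x, y \geq 0$. This holds whether or not $G$ is semistable along $\ell_u$. Thus, $N(u) := N_{s_u,t_u}(G)$ is defined, and \eqref{eq:N1} and \eqref{eq:N2} remain valid.

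\begin{lem}
\label{lem:monotone}
The function $N(u)$ is non-decreasing.
\end{lem}

\begin{proof}
Both $s_u$ and, while it is defined, $\eta(s_u) - \theta_1(t_u)$ are non-decreasing. The range of $u$ thus splits into finitely many intervals on which either \eqref{eq:N2} holds, or \eqref{eq:N1} holds with fixed $j$. On each of them $N(u)$ is non-decreasing, since $\theta_j(t_u)$ does not increase and $\eta(s_u)$ does not decrease.

It remains to see that $N(u)$ is continuous. This is clear except at the moment when $s_u$ reaches $\tfrac12$. If that happens, then $\lambda_1(G) \geq 0$ by \eqref{eq:N1}, and $\eta(s_u)$ tends to infinity just before. Hence $N(u) = \chi_3(G) - \theta_1(t_u)\lambda_1(G)$ on both sides.
\end{proof}

\begin{lem}
\label{lem:short}
Let $G$ be semistable along a chord $\ell_{s,t}$ with $N_{s,t}(G) > 0$. If $s \geq \tfrac12$, then $t > s + 2$. If $s < \tfrac12$, then $t \geq 2$.
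\end{lem}

\begin{proof}
Let $s \in J_j$ with $j \geq 1$ and $s < j + 1$. If $t < j + 3$, then \eqref{eq:forms}, \eqref{eq:chi}, and \eqref{eq:N1} give
\[
N_{s,t}(G) = \chi_{j+3}(G) - (\theta_j(t) - 1)\lambda_j(G) \leq 0.
\]
Hence $t \geq j + 3 > s + 2$. If $s < \tfrac12$ and $t < 2$, then $\chi_2(\gamma(s)) = 0$ and $\chi_2(\gamma(t)) = t - 1 > 0$. This gives the contradiction $N_{s,t}(G) \leq k \leq \chi_2(G) \leq 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chord}]
Among all counterexamples, along all chords, choose $G$ with $(\Delta(G), |\ch_0(G)|)$ minimal. By Lemma \ref{lem:monotone} we have $N(u) > 0$ as long as $\ell_u$ is a chord. If $G$ were strictly semistable along such an $\ell_u$, then by subadditivity one of its Jordan--H\"older factors would be a smaller counterexample. By Theorem \ref{thm:tilt} (iii), $G$ is therefore stable along all these chords. Lemma \ref{lem:short} shows $t_u \geq 2$ for them. By continuity, $\ell_u$ is a chord for every $u < u_0$.

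The intersection of the intervals $[s_u, t_u]$ lies in an edge, and edges have length at most $\tfrac32$. By Lemma \ref{lem:short} this forces $s_u < \tfrac12$ for all $u$. The intersection is then $J_1 = [\tfrac12, 2]$, so $\ell_{u_0} = L_1$ and $\lambda_1(G) = 0$. For $u$ close to $u_0$ we have $\eta(s_u) > \theta_1(t_u)$ and $t_u < 3$. Now \eqref{eq:N2} and \eqref{eq:chi} give $N(u) = \chi_3(G) \leq 0$, a contradiction.
\end{proof}

\section{Walls for sheaves on a surface}
\label{sec:walls}

Throughout this section $E$ is a slope-semistable sheaf on $S$ of rank $r$ and slope $\mu \in [0, \tfrac12]$, and $G := i_*E(d)$. The Grothendieck--Riemann--Roch theorem gives
\begin{equation}
\label{eq:grr}
\ch(G) = r\,\gamma(d + \mu) - r\bigl((1+\mu)v_0 - \mu v_{-1}\bigr) + \lambda(E)\,p.
\end{equation}
In particular, the tilt-slope of $G$ is constant and equal to the slope of the chord $\ell_{\mu, d+\mu}$.

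\begin{prop}
\label{prop:wall}
The sheaf $G$ is semistable along $\ell_{\mu, d+\mu}$.
\end{prop}

\begin{proof}
Since semistability is a closed condition, it suffices to treat a parallel line $\ell$ strictly above $\ell_{\mu,d+\mu}$. Then $\ell > \varphi$ on $I = [\mu, d + \mu]$. Suppose that $G$ is not semistable at $(2, \ell(2))$. Its Harder--Narasimhan filtration gives an exact sequence $0 \to F \to G \to Q \to 0$ with $F \neq 0$, where all factors of $F$ have tilt-slope larger than that of $G$, and no factor of $Q$ does. The object $F$ is a sheaf, and we have an exact sequence of sheaves
\[
0 \to \HH^{-1}(Q) \to F \to G.
\]
If $F$ had rank zero, then $\HH^{-1}(Q) = 0$, and $F$ would violate the slope-semistability of $E$. Hence $F$ and $\HH^{-1}(Q)$ have the same positive rank.

Let $F'$ be the quotient of $F$ by its torsion. Then $\HH^{-1}(Q)$ injects into $F'$. The cokernel is a subquotient of $G$, so it is annihilated by the equation of $S$. Thus, $F'(-d) \subset \HH^{-1}(Q)$ and $\mu(F') - d \leq \mu(\HH^{-1}(Q))$. But Lemma \ref{lem:slopes} says $\mu(F') > d + \mu$ and $\mu(\HH^{-1}(Q)) < \mu$.
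\end{proof}

\begin{thm}
\label{thm:bound}
Let $S \subset \P^3$ be a smooth complex surface of degree $d \geq 5$. If $E$ is a slope-semistable sheaf on $S$ of rank $r$ and slope $\mu \in [0, \tfrac12]$, then
\[
\frac{\ch_2(E)}{dr} \leq -\frac{\mu}{2} + \max\left\{0, \frac{6\mu^2 + (d-1)(2\mu - 1)}{3(d - 1 + 2\mu)}\right\}.
\]
\end{thm}

\begin{proof}
We apply Proposition \ref{prop:chord} to $G$ and $\ell_{\mu,d+\mu}$. If $\mu = \tfrac12$, then \eqref{eq:grr} gives $k = \lambda(E) - \tfrac{r}{2}$, and $k \leq 0$ is the claim.

If $\mu < \tfrac12$, then $x = y = r$ and $k = \lambda(E)$. From \eqref{eq:forms} we compute
\[
\theta_1(d + \mu) = \frac{(d-1)(d + 3\mu)}{3(d - 1 + 2\mu)},
\]
and hence
\begin{equation}
\label{eq:threshold}
(1 - 2\mu)\bigl(\eta(\mu) - \theta_1(d+\mu)\bigr) = d \cdot \frac{6\mu^2 + (d-1)(2\mu - 1)}{3(d - 1 + 2\mu)}.
\end{equation}
The claim follows from $k \leq r(1 - 2\mu)\max\{0, \eta(\mu) - \theta_1(d+\mu)\}$.
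\end{proof}

The number $\mu_d$ is the positive root of $6\mu^2 + (d-1)(2\mu - 1)$. For slopes in $[-1, 0]$ the Bogomolov inequality already gives $\lambda \leq 0$. Together with the theorem, this shows
\begin{equation}
\label{eq:lambda}
\lambda(F) \leq 0 \quad \text{for every slope-semistable sheaf } F \text{ on } S \text{ with } {-1} \leq \mu(F) \leq \mu_d.
\end{equation}
Next we study the case of equality.

\begin{prop}
\label{prop:equality}
If $\mu < \mu_d$ and $\lambda(E) = 0$, then there is a stable Kronecker module $R$ of positive rank and slope $\mu$ with a non-zero morphism $R \to i_*E$.
\end{prop}

\begin{proof}
By \eqref{eq:threshold} we have $\eta(\mu) < \theta_1(d + \mu)$. Every Jordan--H\"older factor of $G$ along $\ell_{\mu,d+\mu}$ therefore has $k \leq 0$. These numbers add up to $\lambda(E) = 0$, so all of them vanish. Let $F \subset G$ be the first factor. It is a sheaf, and hence $\ch(F) = y\,\gamma(d+\mu) - x\,\gamma(\mu)$ with $y \geq x \geq 0$ and $y > 0$. Consider the lines $\ell_u$ attached to $F$.

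Suppose that $x > 0$. For small $u > 0$, the object $F$ is stable along $\ell_u$, we have $t_u < d + \mu$, and \eqref{eq:N1} holds with $j = -1$. Since $\lambda_{-1}(F) > 0$ and $\theta_{-1}$ is strictly increasing, the excess of $F$ along $\ell_u$ is positive. This contradicts Proposition \ref{prop:chord}.

Thus, $x = 0$. Then $t_u = d + \mu$ for all $u$, and $\ell_{u_0} = L_{d-1}$. If $F$ is strictly semistable along some $\ell_u$ with $u < u_0$, then all its Jordan--H\"older factors have $x = 0$. They have the same point $\Pi$ as $F$, so $F$ is strictly semistable for all nearby $u$. The sets of $u \in [0,u_0)$ where $F$ is stable, strictly semistable, and not semistable are thus all open. It follows that $F$ is stable for all $u < u_0$.

Consequently, $R := F(-d)$ is semistable along $L_{-1}$ and stable at $(-\tfrac12, \tfrac14 + \epsilon)$ for small $\epsilon > 0$. Since $\ch(R) = y\,\gamma(\mu)$, we have $\chi_1(R) = \chi_2(R) = 0$. By Lemma \ref{lem:vanishing}, all cohomology of $R(-1)$ and $R(-2)$ vanishes. Beilinson's exceptional collection shows $R \in \langle \OO(-1), \OO \rangle$. As $R$ lies in $\Coh^{-1/2}(\P^3)$, it is a Kronecker module. At $(-\tfrac12, \tfrac14 + \epsilon)$, a Kronecker module of type $(a,b)$ has tilt-slope $-\tfrac12 - 2\epsilon\,\tfrac{b-a}{b+a}$. Hence $R$ is stable as a Kronecker module.
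\end{proof}

\section{Main theorem}
\label{sec:main}

This section completes the proof of the following statement.

\begin{thm}
\label{thm:main}
Let $S \subset \P^3$ be a smooth complex surface of degree $d \geq 5$ with hyperplane class $H$. Let $r > 0$ and $c$ be integers with $\mu_4 < \tfrac{c}{r} < \mu_d$.
\begin{enumerate}
\item There is a slope-semistable sheaf on $S$ of rank $r$ with Chern classes $cH$ and $c_2$ if and only if
\[
c_2 \geq \frac{d\,c(c+1)}{2}.
\]
In this case there is also a slope-stable one.
\item The slope-stable sheaves with equality are exactly the cokernels of the maps
\[
\OO_S(-1)^{\oplus c} \to \OO_S^{\oplus (r + c)}
\]
defined by stable Kronecker modules. All of them are vector bundles.
\item There are slope-stable sheaves $E$ on $S$ with $\ch_2(E) > -\tfrac12 H \cdot \ch_1(E)$ and slope arbitrarily close to $\mu_d$. In particular, if $\Pic(S) = \Z \cdot H$, then (i) fails when $\mu_d$ is replaced by any larger number.
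\end{enumerate}
\end{thm}

We work with the stability condition $\sigma_0$ on $S$ and write $\nu$ for its tilt-slope. For objects of finite tilt-slope, $\nu + \tfrac12$ has the same sign as $\lambda$. Let $\PP$ be the abelian category of semistable objects with $\nu = -\tfrac12$. Both $\OO_S$ and $\OO_S(-1)[1]$ are simple objects of $\PP$.

\begin{lem}
\label{lem:quotient}
Let $T \in \Coh^{-1/2}(S)$ have positive rank and $\mu(T) \geq 0$. Then $T$ has a quotient $F$ in $\Coh^{-1/2}(S)$ that is a slope-stable sheaf with $-\tfrac12 < \mu(F) \leq \mu(T)$.
\end{lem}

\begin{proof}
The slopes of $\HH^{-1}(T)$ are negative, so $\HH^0(T)$ has positive rank and slope at most $\mu(T)$. Let $F$ be a slope-stable quotient of $\HH^0(T)$ of minimal slope. The kernel of $\HH^0(T) \to F$ has all slopes at least $\mu(F) > -\tfrac12$, so it lies in $\Coh^{-1/2}(S)$.
\end{proof}

\begin{prop}
\label{prop:steiner}
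Let $R$ be a stable Kronecker module of type $(a,b)$ with $b > a$ and $\mu(R) < \mu_d$. Then the restricted complex $R|_S$ is isomorphic to a slope-stable vector bundle.
\end{prop}

\begin{proof}
In $\PP$ there is an exact sequence
\[
0 \to \OO_S^{\oplus b} \to R|_S \to \OO_S(-1)^{\oplus a}[1] \to 0.
\]
A subobject of $R|_S$ in $\PP$ meets the first term in some $\OO_S^{\oplus b'}$ and has some $\OO_S(-1)^{\oplus a'}[1]$ as its image in the last term. Since $H^0(\OO_S(1)) = H^0(\OO_{\P^3}(1))$, it is the restriction of a Kronecker submodule of $R$. Therefore, all quotients of $R|_S$ in $\PP$ are restrictions of quotient modules.

Let $F$ be a quotient of $R|_S$ as in Lemma \ref{lem:quotient}. Semistability of $R|_S$ gives $\lambda(F) \geq 0$, and \eqref{eq:lambda} gives $\lambda(F) \leq 0$. Hence $F$ is a quotient in $\PP$, and it comes from a quotient module of slope at most $\mu(R)$. Stability of $R$ forces $F \cong R|_S$.

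If the matrix of $R$ were not injective at some point, then $R$ would have a submodule of type $(1, b')$ with $b' \leq 3$. This contradicts stability, because $\mu(R) < \tfrac12$ means $b > 3a$.
\end{proof}

We turn to the optimality of $\mu_d$. Call a vector bundle $T \in \Coh^{-1/2}(S)$ \emph{good} if $\Ext^1(T, \OO_S) = 0$, and if $\Hom(T, Q) = 0$ for every stable object $Q$ with $\nu(Q) \leq -\tfrac12$. For example, $\OO_S(1)$ is good.

\begin{lem}
\label{lem:extension}
Let $T$ be good. Set $a = \chi(T, \OO_S(-1))$ and $b = 4a - \chi(T, \OO_S)$. Then there is a good bundle $T'$ with
\[
\ch(T') = \ch(T) + b\ch(\OO_S) - a\ch(\OO_S(-1)).
\]
\end{lem}

\begin{proof}
Since $T$ is good, $\Ext^q(T, \OO_S)$ and $\Ext^q(T, \OO_S(-1))$ vanish for $q \neq 2$. Thus, $A := \Ext^2(T, \OO_S(-1))$ has dimension $a$. Form the universal extensions
\[
0 \to A^\vee \otimes \OO_S(-1)[1] \to \tilde T \to T \to 0, \qquad 0 \to B^\vee \otimes \OO_S \to T' \to \tilde T \to 0
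\]
in $\Coh^{-1/2}(S)$, where $B := \Ext^1(\tilde T, \OO_S)$. By universality and $H^1(\OO_S) = H^1(\OO_S(-1)) = 0$, the groups $\Hom(T', \OO_S(-1)[1])$, $\Hom(T', \OO_S)$, and $\Ext^1(T', \OO_S)$ vanish. Any other stable $Q$ with $\nu(Q) \leq -\tfrac12$ receives no non-zero morphism from $T$, $\OO_S$, or $\OO_S(-1)[1]$, and hence none from $T'$.

Let $V = H^0(\OO_S(1))$. The first sequence identifies $B$ with the kernel of the multiplication map
\[
V \otimes A \to \Ext^2(T, \OO_S).
\]
Multiplication by any single non-zero linear form is already surjective, since $H^2$ vanishes on a curve. This shows $\dim B = b$. It also shows that $B + V_z \otimes A = V \otimes A$, where $V_z$ is the space of linear forms vanishing at a point $z \in S$. Hence the map $B \otimes \OO_S \to A \otimes \OO_S(1)$ is surjective at every point. The kernel of $T' \to T$ is the cone of the dual map, and so it is a vector bundle. Therefore, $T'$ is a vector bundle as well.
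\end{proof}

\begin{lem}
\label{lem:limit}
Let $T_0 = \OO_S(1)$ and $T_{n+1} = T_n'$. Then $\mu(T_n)$ converges to $\mu_d$.
\end{lem}

\begin{proof}
Set $h_q = \binom{d-1+q}{3}$. The Euler characteristics of $\OO_S(-2)$, $\OO_S(-1)$, $\OO_S$, $\OO_S(1)$ are $h_2$, $h_1$, $1 + h_0$, $4 + h_{-1}$. Write $\ch(T_n) = \ch(\OO_S(1)) + b_n\ch(\OO_S) - a_n\ch(\OO_S(-1))$. Lemma \ref{lem:extension} gives $a_0 = b_0 = 0$ and
\[
\begin{pmatrix} a_{n+1} \\ b_{n+1} \end{pmatrix}
=
\begin{pmatrix} -h_0 & h_1 \\ h_{-1} - 4h_0 & 4h_1 - h_0 \end{pmatrix}
\begin{pmatrix} a_n \\ b_n \end{pmatrix}
+
\begin{pmatrix} h_2 \\ 4h_2 - h_1 \end{pmatrix}.
\]
Since $(4h_0 - h_{-1})/h_1 = 3(d-3)/(d-1)$, the matrix has eigenvectors $(1, z_\pm)$ and eigenvalues $h_1z_\pm - h_0$, where
\[
z_\pm = 2 \pm \sqrt{\frac{d+5}{d-1}}.
\]
We have $0 < z_- < 1$ and $z_+ > 3$. Thus, the eigenvalue for $z_+$ exceeds $2h_1$, and the other has absolute value less than $h_1$. The constant term is not proportional to $(1, z_-)$, because $4h_2 - h_1 > 3h_2$. Hence $a_n \to \infty$ and $b_n/a_n \to z_+$. It follows that
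\[
\mu(T_n) = \frac{a_n + 1}{b_n - a_n + 1} \longrightarrow \frac{1}{z_+ - 1} = \mu_d. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A sheaf with Chern classes $cH$ and $c_2$ has $\lambda = \tfrac12 d\,c(c+1) - c_2$.
\begin{enumerate}
\item The inequality is necessary by \eqref{eq:lambda}. For $(a,b) = (c, r+c)$, the assumption $\tfrac{c}{r} > \mu_4$ gives $a^2 + b^2 < 4ab$. Theorem \ref{thm:kronecker} and Proposition \ref{prop:steiner} provide a slope-stable bundle with $\lambda = 0$. Passing to the kernel of a surjection onto the structure sheaf of a point preserves slope stability and raises $c_2$ by one.
\item One direction is Proposition \ref{prop:steiner}. Conversely, let $E$ be slope-stable with $\lambda(E) = 0$. Proposition \ref{prop:equality} gives a non-zero map $R|_S \to E$, and by Proposition \ref{prop:steiner} its source is a slope-stable bundle of the same slope. The map is therefore injective with zero-dimensional cokernel. Since $R|_S$ is locally free and $E$ is torsion-free, it is an isomorphism.
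\item Let $F_n$ be a quotient of $T_n$ as in Lemma \ref{lem:quotient}. All Harder--Narasimhan factors of the good bundle $T_n$ have $\nu > -\tfrac12$, so $\lambda(F_n) > 0$. By \eqref{eq:lambda} we get $\mu_d < \mu(F_n) \leq \mu(T_n)$, and Lemma \ref{lem:limit} finishes the proof. \qedhere
\end{enumerate}
\end{proof}

\begin{cor}
\label{cor:moduli}
In the situation of Theorem \ref{thm:main}, assume that $r$ and $c$ are coprime and that $c_2 = \tfrac12 d\,c(c+1)$. Then the moduli space of Gieseker-semistable sheaves, with its reduced structure, is the moduli space of stable Kronecker modules of type $(c, r+c)$. It is a smooth projective variety of dimension $2c^2 + 2rc - r^2 + 1$.
\end{cor}

\begin{proof}
Let $E$ be such a sheaf. By \eqref{eq:lambda}, each of its slope-stable factors has $\lambda = 0$. The proof of Theorem \ref{thm:main} (ii) shows that each factor is the restriction of a Kronecker module, so its first Chern class is an integer multiple of $H$. Since $r$ and $c$ are coprime, there is only one factor, and $E \cong R|_S$.

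Restriction thus defines a surjective morphism between the two moduli spaces. We recover $R$ from $E$, because $H^0(E) = \C^{r+c}$ and the kernel of the surjection $H^0(E) \otimes H^0(\OO_S(1)) \to H^0(E(1))$ is $\C^c$. These spaces have constant dimension, so the construction works in families over a reduced base and gives the inverse morphism. The last statement is Theorem \ref{thm:kronecker}.
\end{proof}

\section{Double covers}
\label{sec:double}

For a sheaf $W$ of positive rank on a polarized surface, set
\[
\delta(W) := \frac{\mu(W)^2}{2} - \frac{\ch_2(W)}{H^2 \cdot \ch_0(W)}.
\]
We recall the classification on $\P^2$ from \cite{DLP85, Dre87}. An exceptional bundle is determined by its slope $\varepsilon$. If $r_\varepsilon$ is its rank, then it has $\delta = \delta_\varepsilon := \tfrac12(1 - r_\varepsilon^{-2})$. Let $x_\varepsilon$ be the smaller solution of $x(3 - x) = r_\varepsilon^{-2}$. The intervals $I_\varepsilon := (\varepsilon - x_\varepsilon, \varepsilon + x_\varepsilon)$ are disjoint and cover $\Q$. For $\mu \in I_\varepsilon$ and $y = |\mu - \varepsilon|$, define
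\[
\delta_{\P^2}(\mu) := 1 - \frac{3y}{2} + \frac{y^2}{2} - \delta_\varepsilon.
\]
A non-exceptional Gieseker-stable sheaf with given rank and Chern classes exists if and only if $\delta \geq \delta_{\P^2}(\mu)$. The function $\delta_{\P^2}$ is at most $1$, and it tends to $\tfrac12$ at both ends of each $I_\varepsilon$. It is therefore Lipschitz with constant $\tfrac32$.

\begin{thm}
\label{thm:double}
Let $Y$ be $\P^2$ or an abelian surface with $\NS(Y) = \Z \cdot H$. Let $\pi \colon X \to Y$ be a double cover branched along a smooth curve of class $2mH$, where $m \geq 1$. Consider sheaves on $X$ of rank $r > 0$ with numerical Chern classes $c\,\pi^*H$ and $c_2$.
\begin{enumerate}
\item Let $Y$ be abelian and $(m, H^2) \neq (1,2)$. A slope-semistable such sheaf exists if and only if
\[
c_2 \geq 2 \left\lceil \frac{(r-1)c^2H^2}{2r} \right\rceil.
\]
\item Let $Y = \P^2$ and $m \geq 5$. Assume that $\tfrac{c}{r} \in I_\varepsilon$ and that $y = |\tfrac{c}{r} - \varepsilon|$ satisfies $y(m + 2 - 2y) \geq 2/r_\varepsilon^2$. A slope-semistable such sheaf exists if and only if
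\[
c_2 \geq 2 \left\lceil \frac{(r-1)c^2}{2r} + r\,\delta_{\P^2}\!\left(\frac{c}{r}\right) \right\rceil.
\]
\end{enumerate}
\end{thm}

Here $H$ is the ample generator and $X$ is polarized by $\pi^*H$. Write $\pi_*\OO_X = \OO_Y \oplus L^{-1}$, where $L$ has class $mH$, and set $\mu = \tfrac{c}{r}$. Both bounds come from the next lemma.

\begin{lem}
\label{lem:double}
Let $\delta_0 \in \R$. Assume that every slope-semistable sheaf $W$ on $Y$ of slope $\mu - x$, with $0 \leq x \leq m$, satisfies
\begin{equation}
\label{eq:hypothesis}
H^2\left(\delta(W) + \frac{x(m-x)}{2} - \delta_0\right) \geq \frac{\min\{x, m-x\}}{\min\{2, m\}}.
\end{equation}
Set $B := \tfrac{(r-1)c^2H^2}{2r} + rH^2\delta_0$. Then every slope-semistable sheaf $E$ on $X$ of rank $r$ with $c_1(E) \equiv c\,\pi^*H$ satisfies $c_2(E) \geq 2\lceil B \rceil$.
\end{lem}

\begin{proof}
Let $W_1, \ldots, W_l$ be the Harder--Narasimhan factors of $\pi_*E$, with ranks $r_j$ and slopes $\mu - x_j$. Adjunction gives non-zero maps $\pi^*W_1 \to E$ and $E \to \pi^*(W_l \otimes L)$. Pullback by $\pi$ preserves slope-semistability (\cite[Lemma 3.2.2]{HL10}), so $0 \leq x_j \leq m$ for all $j$.

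Numerically, $\ch(E) = \pi^*v$ for a rational class $v$ on $Y$, and $\ch(\pi_*E) = v \cdot (1 + e^{-mH})$. Comparing this with $\sum_j \ch(W_j)$ gives
\[
\sum_j r_j = 2r, \qquad \sum_j r_jx_j = rm, \qquad \sum_j r_j\left(\delta(W_j) + \frac{x_j(m - x_j)}{2}\right) = 2r\delta(E).
\]
We also have $c_2(E) = \tfrac{(r-1)c^2H^2}{r} + 2rH^2\delta(E)$. Hence \eqref{eq:hypothesis} yields
\[
c_2(E) \geq 2B + \frac{t_0 + t_1}{\min\{2,m\}}, \quad \text{where} \quad t_0 := \sum_{x_j \leq m/2} r_jx_j, \quad t_1 := \sum_{x_j > m/2} r_j(m - x_j).
\]

Let $r'$ be the total rank of the factors with $x_j \leq \tfrac{m}{2}$. Then $t_0 - t_1 = (r' - r)m$. If $r' \neq r$, then $t_0 + t_1 \geq m$. If $r' = r$, then $t_0 = t_1$, and this number is an integer because $r\mu$ and all $r_j\mu(W_j)$ are integers. Thus, unless $t_0 = t_1 = 0$, we get $c_2(E) \geq 2B + 1 > 2\lceil B \rceil - 1$, as desired.

If $t_0 = t_1 = 0$, then $l = 2$, and both $W_1$ and $W_2 \otimes L$ have rank $r$ and slope $\mu$. By \eqref{eq:hypothesis} each of them has $c_2 \geq \lceil B \rceil$. The formulas above give $c_2(E) = c_2(W_1) + c_2(W_2 \otimes L) \geq 2\lceil B \rceil$.
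\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:double}]
Take $\delta_0 = 0$ in (i) and $\delta_0 = \delta_{\P^2}(\mu)$ in (ii). On $Y$ there is a slope-semistable sheaf of rank $r$ with Chern classes $cH$ and $\lceil B \rceil$. For $\P^2$ this was recalled above. For abelian surfaces, every class of positive rank satisfying the Bogomolov inequality is represented by a semistable sheaf (\cite{Muk78, Yos01}). The pullback to $X$ has $c_2 = 2\lceil B \rceil$, and modifications at points give all larger values. It remains to verify \eqref{eq:hypothesis}. Set $z = \min\{x, m - x\}$, so that $x(m-x) = z(m-z)$.
\begin{enumerate}
\item We have $\delta(W) \geq 0$ and $z(m-z) \geq \tfrac{mz}{2}$. It is therefore enough that $H^2 m \min\{2,m\} \geq 4$. Since $H^2$ is even, this holds unless $(m, H^2) = (1,2)$.
\item After a twist we may assume $|\mu(W) - \mu| = z$. We have to show
\[
\delta_{\P^2}(\mu) - \delta(W) \leq \frac{z(m - 1 - z)}{2}.
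\]
If $1 \leq z \leq \tfrac{m}{2}$, then the right side is at least $1$, and we are done. Let $z < 1$. Then the right side is at least $\tfrac32 z$, since $m \geq 5$. By passing to slope-stable factors, we may assume that $W$ is slope-stable.

If $W$ is not exceptional, then $\delta(W) \geq \delta_{\P^2}(\mu(W))$, and the Lipschitz bound applies. If $W$ is exceptional of slope $\varepsilon' \neq \varepsilon$, then $\mu \notin I_{\varepsilon'}$. In that case $\delta_{\P^2}(\mu) \leq \tfrac12 + \tfrac32(z - x_{\varepsilon'})$ and $\delta_{\varepsilon'} \geq \tfrac12 - \tfrac32 x_{\varepsilon'}$, so the left side is again at most $\tfrac32 z$. Finally, if $W$ is exceptional of slope $\varepsilon$, then $z = y$, and the required inequality is $y(m + 2 - 2y) \geq 2/r_\varepsilon^2$. \qedhere
\end{enumerate}
\end{proof}

\begin{rem}
The hypothesis in (ii) excludes the slopes with $|\mu - \varepsilon| < y_0$, where $y_0 < x_\varepsilon$ is defined by $y_0(m + 2 - 2y_0) = 2x_\varepsilon(3 - x_\varepsilon)$. This gives
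\[
\frac{y_0}{x_\varepsilon} \leq \frac{6 - 2x_\varepsilon}{m + 2 - 2x_\varepsilon} \leq \frac{6}{m+2}.
\]
\end{rem}

\begin{rem}
Let $Y$ be abelian and $m \geq 3$. The surface $X$ is a quadric section of the projective cone $Z$ over $(Y, L)$, which is normal with $\Cl(Z) = \Pic(Y)$ and $\omega_Z = \OO_Z(-1)$. By \cite{RS09}, if $M$ is very ample on a normal projective threefold $Z$ and $\omega_Z \otimes M$ is globally generated, then $\Cl(Z) \to \Cl(X)$ is an isomorphism for very general $X \in |M|$. Taking $M = \OO_Z(2)$ shows $\NS(X) = \Z \cdot \pi^*H$ for a very general branch curve. On these surfaces, Theorem \ref{thm:double} (i) lists all Chern characters of slope-semistable sheaves.
\end{rem}

\end{document}
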